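# Pseudoperiodic representations and degeneration of Riemann surfaces over an arbitrary base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumoto and Montesinos classified the degenerations of Riemann surfaces over a disk with one critical value by their monodromy. We remove the restriction on the base. The monodromy determines the topological type of a canonical model, for any number of parameters and any discriminant. Their existence condition, negative twist, remains sufficient over a surface exactly when the surface is noncompact or is a sphere with at most two critical values. In several parameters it is locally sufficient, at all points and in all genera, exactly when the discriminant has normal crossings in codimension one.

A family of Riemann surfaces may degenerate at many values of its parameter. It may also depend on several parameters and degenerate along a singular hypersurface. For one parameter and one critical value, Matsumoto and Montesinos [MM1, MM2] proved that the monodromy determines the topology, and that every pseudoperiodic mapping class of negative twist occurs. We will extend the first assertion to every normal base. We will then find the exact range of the second, globally in one parameter and locally in any number of parameters.

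The genus $g$ is always at least $2$. We write $\mathcal M_g$ for the mapping class group of the closed oriented surface $\Sigma_g$, and $T_g$ for its Teichmüller space. Complex spaces and surfaces are second countable, and homeomorphisms of families preserve the orientations of the smooth fibers.

## 1. Pseudoperiodic representations

A *multicurve* $\sigma$ is a possibly empty set of disjoint, essential, pairwise nonisotopic simple closed curves on $\Sigma_g$. Let $t_c$ be the Dehn twist about $c$, with the sign of the monodromy of $xy=\xi$. The twists $t_c$, $c\in\sigma$, generate a free abelian group $\operatorname{Tw}(\sigma)$. A class $f$ is *pseudoperiodic of negative twist* in the sense of [MM1] exactly when
$$f^m=\prod_{c\in\sigma}t_c^{k_c}$$
for some multicurve $\sigma$ and positive integers $m$, $k_c$.

We call a homomorphism $\theta:\pi\to\mathcal M_g$ *pseudoperiodic* if $\pi_\theta=\theta^{-1}(\operatorname{Tw}(\sigma))$ has finite index in $\pi$ for some $\sigma$. On $\pi_\theta$ we then have
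$$\theta(\gamma)=\prod_{c\in\sigma}t_c^{k_c(\gamma)}.$$
The homomorphisms $k_c:\pi_\theta\to\mathbb Z$ are the *twist characters*. We always discard the curves with $k_c=0$. Then $\sigma$ is determined by $\theta$. Hence it is $\theta(\pi)$-invariant, and $\pi_\theta$ is normal.

## 2. Degenerating families

### One parameter

Let $B$ be a connected oriented surface without boundary, and $\Delta$ a closed discrete subset, possibly infinite. Put $B^*=B-\Delta$. A *minimal family* on $(B,\Delta)$ consists of a complex structure on $B$ and a proper surjective holomorphic map $\varphi:M\to B$ from a complex surface. We require that $\varphi$ be a submersion with fiber $\Sigma_g$ over $B^*$, and that no fiber contain a $(-1)$-curve.

Two such families are *equivalent* if $h\varphi_0=\varphi_1H$ for homeomorphisms $H$ and $h$, with $h$ isotopic to the identity relative to $\Delta$. Let $\mathcal S_g(B,\Delta)$ be the set of equivalence classes. Let $\mathcal P_g^-(B,\Delta)$ be the set of conjugacy classes of homomorphisms $\pi_1(B^*)\to\mathcal M_g$ that send every positive meridian of $\Delta$ to a pseudoperiodic class of negative twist. By the results of Imayoshi, Shiga–Tanigawa and Earle–Sipe recalled in [MM1], monodromy gives a map
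$$\rho:\mathcal S_g(B,\Delta)\to\mathcal P_g^-(B,\Delta).$$

**Theorem 1.** *For each $g\ge2$, the map $\rho$ is injective. It is bijective if and only if $B$ is noncompact, or $B$ is a sphere and $|\Delta|\le2$.*

Theorem 1 of [MM1] is the case of a disk with one point. For Lefschetz fibrations, injectivity is due to Kas and Matsumoto [Ka, Ma]. Ashikaga and Matsumoto [AM] recover a fibered surface from its monodromy and its holomorphic orbifold moduli map. Here that map has to be constructed. We do so by shrinking the base, following the idea of the soft Oka principle of Forstnerič and Slapar [FS]. For a prescribed complex structure on $B$ there are obstructions even when $\Delta$ is empty [Jö].

**Corollary 1.1.** *Any pseudoperiodic classes $f_1,\dots,f_r$ of negative twist are the monodromies, along a standard system of loops, of a minimal family over the unit disk.*

**Corollary 1.2.** *Let $B$ be closed and $\theta\in\mathcal P_g^-(B,\Delta)$. The complement in $B$ of a disk disjoint from $\Delta$ embeds in the base of a projective fibered surface so that the induced monodromy is $\theta$.*

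### Several parameters

Now let $B$ be a connected normal complex space, $\Delta$ a nowhere dense closed analytic subset, and $B^*=B-\Delta$. A *family* is a holomorphic family of smooth curves of genus $g$ over $B^*$. Smooth minimal extensions need not exist or be unique, so we fill in the degenerate fibers by stable reduction.

Let $L$ be the kernel of $\mathcal M_g\to G=\operatorname{Sp}(2g,\mathbb Z/3)$. Let $Z$ be the normalization of the Deligne–Mumford compactification in $T_g/L$. It is projective and carries a $G$-equivariant family $\mathcal C\to Z$ of stable curves [GO].

The markings of the fibers of a family form a principal $\mathcal M_g$-covering $P\to B^*$, which depends only on the monodromy $\theta$. The family is given by an equivariant holomorphic *classifying map* $v:P\to T_g$. Equivalently, it is given by a $\theta$-equivariant holomorphic map on the universal cover of $B^*$.

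The covering $P/L$ extends to a normal finite cover $B'\to B$, and $v$ induces a meromorphic *moduli map* $u:B'\dashrightarrow Z$ (see §3). Let $W$ be its normalized graph. The *stable quotient* of the family is
$$(W\times_Z\mathcal C)/G\longrightarrow \widehat B=W/G\longrightarrow B .$$
Over $B^*$ it is the original family. When $\dim B=1$, resolving it and blowing down gives the minimal family.

**Theorem 2.** *Two families on $(B,\Delta)$ have conjugate monodromies if and only if their stable quotients are homeomorphic over $B$. In that case the two modifications $\widehat B$ coincide as complex spaces over $B$, and the homeomorphism covers the identity of $\widehat B$.*

For $\Delta=\emptyset$ this follows from Earle and Eells [EE]. The stratified homotopy type of the moduli stack, a related subject, is determined in [Ø].

Suppose next that $B$ is smooth and $\Delta$ is a reduced hypersurface. For $b\in\Delta$, let $\mathcal S_g(B,\Delta)_b$ be the set of germs of families at $b$, modulo homeomorphism of stable quotients over $B$. Define $\mathcal P_g^-(B,\Delta)_b$ as before, using the local fundamental group of $B^*$ at $b$. We say that $\Delta$ has *normal crossings in codimension one* if its general transversal slice is a node along every component of $\operatorname{Sing}\Delta$ of codimension two in $B$.

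**Theorem 3.** *The map $\rho:\mathcal S_g(B,\Delta)_b\to\mathcal P_g^-(B,\Delta)_b$ is always injective. It is bijective for all $b\in\Delta$ and all $g\ge2$ if and only if $\Delta$ has normal crossings in codimension one.*

Both Theorem 1 and Theorem 3 use the following criterion, valid at any point $b$ of a normal space $B$. Let $\pi$ be the local fundamental group of $B^*$ at $b$, and let $\theta:\pi\to\mathcal M_g$ be pseudoperiodic. Let $(B_\theta,b')\to(B,b)$ be the normal finite cover belonging to $\pi_\theta$. A holomorphic function $h$ on $B_\theta$ with no zeros over $B^*$ has a *winding character* $\gamma\mapsto\frac1{2\pi i}\int_\gamma dh/h$ on $\pi_\theta$.

**Theorem 4.** *A pseudoperiodic $\theta$ is the monodromy of a germ of a family if and only if each $k_c$ has a positive multiple that is the winding character of a holomorphic function germ on $B_\theta$. Any two germs with monodromy $\theta$ are joined by a finite chain of holomorphic deformations that keep $(B,\Delta)$ fixed.*

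For a disk, the last assertion is Terasoma's theorem [Te]. Our interpolation in Kuranishi coordinates extends his method.

## 3. Augmented Teichmüller space

Let $\overline T=\bigsqcup_\sigma T(\sigma)$ be the augmented Teichmüller space. A point $X\in T(\sigma)$ is a marked stable curve $C_X$ in which $\sigma$ is pinched. We use four known facts.

**(A)** With the Weil–Petersson metric, $\overline T$ is a CAT(0) space on which $\mathcal M_g$ acts by isometries. Every stratum $T(\sigma)$ is geodesically convex [DW, Wo].

**(B)** The stabilizer $\mathcal M_X$ of $X\in T(\sigma)$ is an extension of $\operatorname{Aut}C_X$ by $\operatorname{Tw}(\sigma)$. The point $X$ has a basis of $\mathcal M_X$-invariant neighborhoods $U$, each disjoint from its other translates, such that $U/\operatorname{Tw}(\sigma)$ is the base of a Kuranishi family of $C_X$ [ACG, Chapter XV; HK; HV].

Linearizing $\operatorname{Aut}C_X$, we obtain coordinates $((q_c)_{c\in\sigma},z)$ on this base. The node $c$ persists on $q_c=0$. The group acts linearly on $z$ and permutes the $q_c$ up to roots of unity. Writing $q_c=e^{2\pi i\tau_c}$, we may take
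$$U\cap T_g=\{(\tau,z):\operatorname{Im}\tau_c>R,\ |z|<r\}.$$
Thus $\mathcal M_X$ acts on $\tau$ by permutations and real translations, and $t_c$ adds $1$ to $\tau_c$. We call $U$ a *chart* at $X$.

**(C)** We have $\overline T/L=Z$ and $L\cap\mathcal M_X\subset\operatorname{Tw}(\sigma)$. On $U/(L\cap\mathcal M_X)$, the family $\mathcal C$ is the equivariant pullback of the Kuranishi family [GO, HV].

**(D)** The moduli map is meromorphic. Indeed, by resolution of singularities and Borel's extension theorem [Bor], its composite with the period map extends meromorphically to the Satake compactification. The period map on $T_g/L$ is algebraic and has finite fibers, by Torelli's theorem. So the graph of $u$ is a union of components of the corresponding fiber product, and its closure is analytic.

**Lemma 1.** *If $\theta$ is pseudoperiodic with multicurve $\sigma$, the fixed set $F_\theta$ of $\theta(\pi)$ in $T(\sigma)$ is nonempty and connected.*

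*Proof.* The stratum $T(\sigma)$ is a product of Teichmüller spaces, and $\theta(\pi)$ acts on it through a finite group. Choose one factor in each orbit of factors. Its stabilizer has a fixed point in it by Kerckhoff's theorem [Ke]. Translating these points gives a point of $F_\theta$. By (A), $F_\theta$ is convex. ∎

## 4. Stable quotient

Fix $\theta$, and hence $P$ and $B'$. Let $W\to B'$ be any normal $G$-equivariant proper modification that is an isomorphism over $B^*$. A star will denote the part of a set lying over $B^*$.

For $w\in W$, choose a decreasing basis of connected open neighborhoods $N_j$. By normality each $N_j^*$ is connected. Choose a decreasing sequence of components $P_j$ of the preimages of the $N_j^*$ in $P$. Let $\Lambda_j\subset L$ be the stabilizer of $P_j$.

**Lemma 2.** *Let $v:P\to\overline T$ be continuous and equivariant, and suppose its quotient extends continuously to $u:W\to Z$. Then the sets $v(P_j)$ shrink to a point $X\in T(\sigma)$ over $u(w)$. If $v$ classifies a family, then for large $j$ we have $\Lambda_j\subset\operatorname{Tw}(\sigma)$, and each $t_c$, $c\in\sigma$, occurs in some element of $\Lambda_j$.*

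*Proof.* By (B), the preimage of a small neighborhood of $u(w)$ is a disjoint union of charts. For large $j$ the connected set $v(P_j)$ lies in one of them. Shrinking the charts proves the first assertion, and (C) gives $\Lambda_j\subset\operatorname{Tw}(\sigma)$.

If $v$ classifies a family, $q_c\circ v$ descends to a holomorphic function on $N_j$. It vanishes at $w$ and nowhere on $N_j^*$. Take a holomorphic disk centered at $w$ whose punctured disk lies in $N_j^*$. The function has positive winding number along a small circle in that disk, and this number is the exponent of $t_c$ in the monodromy of the circle. ∎

**Lemma 3.** *If $v_0,v_1$ are as in Lemma 2, then $u_0,u_1$ are joined by a $G$-equivariant homotopy $u_s$. If both classify families, the number of nodes of the curve over $u_s(w)$ is independent of $s$.*

*Proof.* For $e\in P$, let $s\mapsto v_s(e)$ be the constant-speed geodesic from $v_0(e)$ to $v_1(e)$. By (A), this is continuous and equivariant.

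At $w\in W$, use the same sets $P_j$ for both maps. Let $X_s$ be the geodesic joining their limit points $X_0,X_1$. Convexity of the metric gives
$$d(v_s(e),X_s)\le\max_{i=0,1}d(v_i(e),X_i).$$
Hence $u_s(w')$ tends to the image of $X_s$, uniformly in $s$, as $w'\in W^*$ tends to $w$. Since $Z$ is metrizable, the homotopy extends continuously to $W\times[0,1]$.

If both maps classify families, Lemma 2 recovers the multicurves of $X_0$ and $X_1$ from the same group $\Lambda_j$. The two points therefore lie in one stratum, which contains every $X_s$ by (A). ∎

The degree of an ample class of $Z$ on a compact curve is a homotopy invariant. We conclude:

$(*)$ *If $u_0,u_1$ in Lemma 3 are holomorphic, they are constant on the same compact irreducible curves of $W$.*

**Lemma 4.** *Let $u_s:W\to Z$ be a $G$-equivariant homotopy such that, for each $w$, the number of nodes over $u_s(w)$ is independent of $s$. Then $u_0^*\mathcal C$ and $u_1^*\mathcal C$ are $G$-equivariantly homeomorphic over $W$.*

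*Proof.* We first trivialize the pullback family in the $s$-direction near a point $(w_0,s_0)$. Choose a neighborhood $N\times J$ that maps into one chart, where $J$ is an interval and $N$ is invariant under the stabilizer $G_{w_0}$.

After rescaling and shrinking, the Kuranishi family is the union of an outer part and necks
$$\{xy=q_c,\ |x|\le1,\ |y|\le1\}.$$
We may assume that automorphisms permute the neck coordinates up to roots of unity. To arrange this, choose $x$ semi-invariant under the group preserving the two branches, and put $y=q_c/x$. If an automorphism $a$ exchanges the branches, first divide $x$ by a square root of the invariant unit $x\cdot a^*x/q_c$. Then transport these coordinates to the other nodes in the orbit.

The outer part is a smooth bundle. Choose an invariant connection that preserves $x$ near $|x|=1$ and $y$ near $|y|=1$. Radial transport trivializes the outer part equivariantly.

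Consider a neck, and fix $w\in N$. The finitely many sets $\{s:q_c(w,s)=0\}$ are closed, and the sum of their indicator functions is constant. So each is empty or all of $J$. If $q_c(w,\cdot)$ vanishes, we use the identity of the neck. Otherwise write
$$q=q_c(w,s_0),\qquad q'=q_c(w,s)=qe^{\lambda},$$
with $\lambda$ continuous in $s$ and zero at $s_0$. Put
$$R=2\max(|q|^{1/2},|q'|^{1/2})<1,\qquad 
\chi(r)=\max\Bigl(0,\frac{\log(R/r)}{\log(R/|q|^{1/2})}\Bigr).$$
On the half $|x|\ge|y|$ of the neck define
$$x'=x\exp\bigl(\lambda\chi(|x|)/2\bigr),\qquad y'=q'/x'.$$
On the other half use the same formula with $x$ and $y$ exchanged.

The two formulas agree on $|x|=|y|$. The function $\log|x'|$ is increasing and piecewise affine in $\log|x|$, and $x'=x$ for $|x|\ge R$. We thus have a homeomorphism of necks that fixes the boundary coordinates and commutes with the automorphisms.

Although $\lambda$ may be unbounded near a parameter where $q=0$, the map is continuous there. Indeed $R\to0$, so away from the node the larger coordinate is eventually unchanged. Near the node we have $\max(|x'|,|y'|)\le\max(|x|,|y|,R)$. By properness the resulting bijection of families is a homeomorphism.

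Compactness of $[0,1]$ and translation by $G$ now give invariant open sets $O_k$ covering $W$, with equivariant trivializations in the $s$-direction over $O_k\times[0,1]$. We may take this cover countable and locally finite. Let $\phi_k$ be a subordinate invariant partition of unity, and put $\psi_k=\phi_1+\dots+\phi_k$. The $k$th trivialization carries the family over the graph of $\psi_{k-1}$ to the family over the graph of $\psi_k$, and is the identity off the support of $\phi_k$. The locally finite composite is the required homeomorphism. ∎

*Proof of Theorem 2.* A homeomorphism over $B$ conjugates the monodromies. Conversely, if they are conjugate, identify the two coverings $P$. Let $W_i$ be the normalized graph of $u_i$, and $W$ that of $(u_0,u_1)$.

A fiber of $W\to W_0$ maps finitely to $Z$ by $u_1$, so it is projective. The map $u_0$ is constant on it, so by $(*)$ it contains no curve. Thus $W\to W_0$ is a finite modification of a normal space, hence an isomorphism. Likewise $W=W_1$. Apply Lemmas 3 and 4 and divide by $G$. ∎

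**Lemma 5.** *If a family has pseudoperiodic monodromy, its moduli map is holomorphic on $B'$ and constant on every compact irreducible curve in $B'$.*

*Proof.* A point of $F_\theta$ defines a locally constant equivariant map $P\to\overline T$. By $(*)$, the moduli map is constant on every compact irreducible curve in its normalized graph. As above, that graph is therefore $B'$. ∎

For algebraic families the extension assertion is contained in a theorem of Cautis [Ca].

## 5. Local models

*Proof of Theorem 4.* We regard classifying maps as $\theta$-equivariant maps on the universal cover of $B^*$, and shrink $B$ around $b$ when necessary.

*Necessity.* Let $v$ classify a family. By Lemmas 5 and 2, $v(e)$ tends to a *limit point* $X$ as the image of $e$ tends to $b$. Lemma 2 shows that $X\in T(\sigma)$, and equivariance gives $X\in F_\theta$. In a chart at $X$, the function $q_c\circ v$ is bounded and $\pi_\theta$-invariant. It extends holomorphically to $B_\theta$, and its winding character is $k_c$.

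*Sufficiency.* Let $h_c$ have winding character $m_ck_c$, with $m_c>0$. Since $k_c\ne0$, we have $h_c(b')=0$. Choose any $X\in F_\theta$ and a chart at $X$. On the universal cover put
$$\ell=\Bigl(\frac{\log h_c}{2\pi i\,m_c}\Bigr)_{c\in\sigma}.$$
This map is $\pi_\theta$-equivariant for the affine action in (B). Hence the average
$$\tau(e)=\frac1{[\pi:\pi_\theta]}\sum_{\gamma\in\pi_\theta\backslash\pi}\theta(\gamma)^{-1}\ell(\gamma e)$$
is well defined and $\pi$-equivariant. The action consists of permutations and real translations, so every $\operatorname{Im}\tau_c$ tends to $+\infty$ at $b$. Therefore $v=(\tau,0)$ classifies a germ with monodromy $\theta$ and limit point $X$.

*Deformation.* Suppose the limit points of $v_0$ and $v_1$ lie in one chart at a point of $F_\theta$. The functions $q_c\circ v_0$ and $q_c\circ v_1$ have the same winding character, hence the same divisor. Their ratio is a unit, since $B_\theta$ is normal. So $\tau_c\circ v_1-\tau_c\circ v_0$ is holomorphic at $b'$.

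It follows that, in the coordinates $(\tau,z)$, the maps
$$v_s=(1-s)v_0+sv_1\tag{1}$$
take values in the chart for all $s$ in a complex neighborhood of $[0,1]$, once $B$ is small. They are $\theta$-equivariant because the action is affine. Every point of $F_\theta$ is a limit point, and $F_\theta$ is connected. Hence finitely many deformations (1) join any two germs. ∎

**Corollary 4.1.** *Let $B$ be smooth, $\Delta$ a hypersurface, and $\theta\in\mathcal P_g^-(B,\Delta)_b$.*

(i) *If $\theta$ has abelian image, it is a monodromy.*

(ii) *If $\theta$ is pseudoperiodic with infinite image and sends all meridians to elements of finite order, it is not a monodromy.*

*Proof.* (i) Let $F_1,\dots,F_r$ be equations of the local components of $\Delta$, with meridians $\mu_i$. The $\mu_i$ form a basis of the abelianization of $\pi$, dual to the winding characters of the $F_i$. Choose $m>0$ such that
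$$\theta(\mu_i)^m=\prod_ct_c^{k_{ci}},\qquad k_{ci}\ge0 .$$
Commuting multitwists are supported on a common multicurve, so $\theta$ is pseudoperiodic. The function $h_c=\prod_iF_i^{k_{ci}}$ has winding character $mk_c$.

(ii) Here $\sigma\neq\emptyset$, and each $k_c$ vanishes on all powers of meridians that lie in $\pi_\theta$. A function $h_c$ as in Theorem 4 would vanish on no divisor of $B_\theta$. It would be a unit, forcing $k_c=0$. ∎

**Lemma 6.** *Let two minimal families over a disk, with critical value $0$, be classified by $\theta$-equivariant maps for the same $\theta$. Over a smaller disk they are homeomorphic by a map that covers the identity, preserves the markings, and is a diffeomorphism off the central fiber.*

*Proof.* It suffices to treat one deformation (1). Here $B_\theta$ is a disk with coordinate $w$, and $A=\pi/\pi_\theta$ is cyclic. Pulling back the Kuranishi family gives an $A$-equivariant stable family $Y$ with parameters $(w,s)$. Near a node its equation is $xy=w^k\cdot(\text{unit})$, and the unit can be absorbed into $y$. So $Y$ is locally a holomorphic product in the $s$-direction, compatibly with $w$.

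Call a point over $w=0$ *special* if it is a node, or if it is isolated in the fixed set of some element of $A$ acting on its fiber. By local linearization, the special points form finitely many disjoint sections over the $s$-interval.

Lift $\partial/\partial s$, for real $s$, by a partition of unity, keeping $w$ constant. Near the special sections use a partition that depends only on $s$. Then average over $A$. The flow is an equivariant homeomorphism $Y_0\to Y_1$ over $B_\theta$. It preserves the markings and is biholomorphic near the special points.

At the other points the stabilizers act by complex reflections, so $Y_i/A$ is smooth there. The homeomorphism of quotients therefore lifts to the minimal resolutions. It preserves the intersection numbers and arithmetic genera of the components of the central fiber. Corresponding components are thus contracted in passing to the minimal models, and the homeomorphism descends. These models are the given families, by stable reduction and uniqueness of the minimal model [BHPV, Chapter III]. ∎

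## 6. Families over surfaces

We prove Theorem 1 and its corollaries.

### Injectivity

Given two families with conjugate monodromy, choose a diffeomorphism $h$ between their bases that is isotopic to the identity relative to $\Delta$ and conformal near $\Delta$. Identify the marking coverings over $h$.

The marking-preserving diffeomorphisms between corresponding smooth fibers form a bundle over $B^*$. Its fiber $\operatorname{Diff}_0(\Sigma_g)$ is contractible [EE]. Lemma 6 gives a section over small closed punctured disks around the points of $\Delta$. This section extends over $B^*$ and yields the equivalence.

### Existence over a noncompact base

Fix any complex structure on $B$, a representation $\theta\in\mathcal P_g^-(B,\Delta)$, and its covering $P$. We will construct the family on a domain $\Omega\subset B$ isotopic to $B$.

We use the following form of Carleman approximation [Boi]. Let $K$ be a closed subset of an open Riemann surface. Suppose that its complement in the one-point compactification is connected and locally connected, and that the components of its interior are relatively compact and form a locally finite family. Then a function continuous on $K$ and holomorphic in its interior can be approximated by a global holomorphic function, within any positive continuous error on $K$.

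*Step 1: a spine.* Triangulate $B$ with $\Delta$ among the vertices. The dual graph has a spanning forest all of whose components are one-ended trees. To find one, take a rooted spanning tree. Whenever a vertex has several children with infinitely many descendants, keep the edge to only one of those children.

Let $K$ be the union of small disjoint closed disks $D_b$ around the vertices $b$ and of the edges not crossed by the forest. Cutting $B$ along $K$ leaves a locally finite family of closed half-planes, one for each tree. Hence $K$ satisfies the hypotheses above and is a deformation retract of $B$. Moreover, $B$ can be isotoped through open embeddings, fixing $K$, into any neighborhood of $K$.

*Step 2: a map on the spine.* Let $H$ be the Hilbert scheme of smooth tricanonical curves of genus $g$. Its marking covering $P_H$ is a principal $\mathrm{PGL}_{5g-5}(\mathbb C)$-bundle over $T_g$, so it is connected. Let $\overline H\supset H$ be a projective resolution of the closure of $H$ in the Hilbert scheme, and put $n=\dim H$.

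By Corollary 4.1(i), the local monodromy at each $b\in\Delta$ is realized by a germ. A frame of its relative tricanonical sections gives, after shrinking $D_b$, a holomorphic map $a:D_b\to\overline H$ with $a(D_b-b)\subset H$ and $a^*P_H\cong P$ on $D_b-b$. For the other vertices take $a$ constant, with value in $H$.

A very general linear projection $p:\overline H\to\mathbb P^n$ is finite, is étale at the countably many points $a(b)$, and sends them into $\mathbb C^n$. Let $V$ be the Zariski open set where $p$ is étale with values in $\mathbb C^n$. Shrink the disks so that they map into $V$.

The restriction of $P_H$ to $V\cap H$ is still connected. Lift an arc of $K$ to $P$. Its endpoints have been identified with two points of $P_H$. Join these points by a path over $V\cap H$, and project. Doing so for every arc, we obtain a continuous map
$$a:K\to V,\qquad a(K-\Delta)\subset H,\qquad a^*P_H\cong P\ \text{ on }K-\Delta .$$

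*Step 3: approximation.* For $x\in K-\Delta$, consider the branch of $p^{-1}$ through $a(x)$. Let $r(x)\le1$ be the largest radius of a ball about $pa(x)$ on which this branch is defined with values in $V\cap H$. The function $r$ is positive and continuous.

Near $b\in\Delta$ we have $r(x)\ge C_b|x-b|^{n_b}$ in a local coordinate, for some $C_b>0$ and $n_b\ge1$. To see this, evaluate along $a$ a local holomorphic function that vanishes on $\overline H-H$ but not identically on $a(D_b)$.

By the theorems of Weierstrass and Mittag-Leffler, there are a holomorphic function $\omega$ on $B$ with divisor $\sum_{b\in\Delta} n_b\,b$, and a holomorphic map $F_0:B\to\mathbb C^n$ such that $(pa-F_0)/\omega$ has no poles. Choose a positive continuous $\varepsilon$ on $K$ with $\varepsilon|\omega|<r$ on $K-\Delta$. Approximate $(pa-F_0)/\omega$ within $\varepsilon$ by a holomorphic map $F_1$. Then $F=F_0+\omega F_1$ satisfies
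$$|F-pa|<r\ \text{ on }K-\Delta,\qquad F=pa\ \text{ on }\Delta.$$

The segments from $pa$ to $F$ lift to a homotopy from $a$ to a map $a_1:K\to V$ with $pa_1=F$. This homotopy keeps $K-\Delta$ inside $H$. Since $p$ is étale on $V$, the lift $a_1$ extends holomorphically to a neighborhood of $K$. After shrinking that neighborhood, $a_1$ takes values in $H$ off $\Delta$.

By Step 1, the neighborhood contains a domain $\Omega$ isotopic to $B$ relative to $K$. The pullback of the universal curve to $\Omega-\Delta$ has monodromy $\theta$. Its minimal extension over $\Omega$ is the required family.

If $B$ is the unit disk, then $\Omega$ is biholomorphic to the unit disk. This proves Corollary 1.1.

For Corollary 1.2, give the closed surface $B$ a complex structure and apply the construction to $B-\{o\}$, where $o\notin\Delta$. Let $S\subset\Omega$ be the isotopic copy of the complement of a small open disk about $o$. By Runge's theorem with interpolation, approximate $F$ near $S$ by a meromorphic map on $B$ with the same jets of order $n_b$ at the points of $\Delta$. As in Step 3, this map lifts near $S$ to $V$ without changing the monodromy. The lift embeds $S$ in the normalization of a component of the projective curve $B\times_{\mathbb P^n}\overline H$. The universal curve defines a projective fibered surface over that normalization.

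### Closed bases

If $B$ is a sphere and $|\Delta|\le2$, the image of $\theta$ is generated by a class $f$ such that both $f$ and $f^{-1}$ are of negative twist. So $f$ has finite order. A constant map to a fixed point of $f$ in $T_g$ realizes $\theta$.

Over any closed $B$, Lemma 5 shows that a family with pseudoperiodic monodromy has a constant classifying map on the universal cover. Its monodromy is then finite. It remains to find, in every other case, a pseudoperiodic $\theta\in\mathcal P_g^-(B,\Delta)$ with infinite image.

If $B$ has positive genus, take a composite of surjections $\pi_1(B^*)\to H_1(B)\to\langle t_c\rangle$.

Suppose $B$ is a sphere and $|\Delta|\ge3$. In every genus $g\ge2$ there is a class $f$ of order three that cyclically permutes a multicurve $\{c_1,c_2,c_3\}$. In genus two, rotate the boundary of a neighborhood of a theta graph. Equivariant connected sum with a torus at a fixed point raises the genus by one and leaves fixed points, so it can be repeated.

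Put $t=t_{c_1}t_{c_2}^{-1}$. The three conjugates of $t$ under $\langle f\rangle$ have product $1$. Hence
$$f,\qquad ft,\qquad (f^2t)^{-1}$$
all have order three, and their product is $1$. Assign them to three standard meridians, and assign $1$ to the others. This representation is pseudoperiodic, and its image contains $t$. Theorem 1 is proved. ∎

## 7. Singular discriminants

**Lemma 7.** *Let $\Gamma$ be a reduced plane curve germ that is neither smooth nor a node, and let $\pi$ be the local fundamental group of its complement. There are a normal subgroup $\pi'$ of finite index and a nonzero homomorphism $k:\pi'\to\mathbb Z$ that vanishes on every power of a meridian lying in $\pi'$.*

*Proof.* We first choose coordinates $x,y$ and coprime weights $\alpha,\beta$. If the tangent cone is reduced, it has at least three lines, and we take $\alpha=\beta=1$.

Otherwise let $y=0$ be a multiple tangent line. The branches tangent to it have at least two Puiseux expansions $y=\eta_i(x)$. Put
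$$\beta/\alpha=\min_{i\ne j}\operatorname{ord}(\eta_i-\eta_j)>1 .$$
The common terms of smaller order are Galois invariant, so they form a polynomial in $x$. After subtracting it from $y$, we have $\eta_i=c_ix^{\beta/\alpha}+\cdots$, where the $c_i$ are not all equal.

Consider $J=y^\alpha/x^\beta$ on a small punctured ball. Up to a radial factor, this is a Seifert fibration over $\mathbb P^1$ with multiplicities $\alpha$ at $0$ and $\beta$ at $\infty$. Along each branch of $\Gamma$, the function $J$ has a limit.

These limits, together with the points of multiplicity greater than one, number at least three. This is clear if $\alpha=\beta=1$. If $\alpha=1<\beta$, we have $\infty$ and two distinct $c_i$. If $\alpha>1$, we have $0$, $\infty$ and a nonzero $c_i^\alpha$.

Make $\mathbb P^1$ an orbifold by giving each limit point a large prime order $l\ge7$, and keeping the multiplicities at the other points. There are at least three cone points, one of order $l$ and at most one of order two. Hence the orbifold group $\Pi$ is a cocompact Fuchsian group.

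Take disjoint small disks around the limit points, and call their preimages *tubes*. If the ball is small, the tubes contain $\Gamma-\{0\}$. The fundamental group of their exterior maps onto $\Pi$, and each boundary torus maps into a cyclic group of order $l$.

On each tube, one of $x,y$ has no zeros. Its winding character is nonzero on the boundary torus and vanishes on the meridian of the tube. An equation of $\Gamma$ has positive winding number on that meridian. For large $l$, these two characters therefore span $H^1(\text{torus};\mathbb Z/l)$. Both are defined on the complement of $\Gamma$ in the tube, so the homomorphism on the torus extends over that complement.

Van Kampen's theorem now gives a surjection $\pi\to\Pi$ that sends the meridians of $\Gamma$ to torsion elements. Choose a torsion-free normal subgroup $\Pi'\subset\Pi$ of finite index. It is a closed surface group, so it maps onto $\mathbb Z$. Take $\pi'$ to be its preimage. ∎

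We next turn such a character into a representation. Let $\pi'\subset\pi$ be normal with finite quotient $A$, and let $k:\pi'\to\mathbb Z$ be nonzero. Take a connected unbranched $A$-covering of a closed surface of positive genus, and add to the base a handle over which the covering is trivial. A lift $c$ of a nonseparating curve in this handle has $|A|$ disjoint, homologically independent translates. Thus, for some $g\ge2$,
$$\mathbb Z^A\rtimes A=\operatorname{Tw}(Ac)\rtimes A\subset\mathcal M_g .$$
Choose representatives $s_a\in\pi$ for $a\in A$, write $\bar\gamma$ for the image of $\gamma$ in $A$, and define the induced representation
$$\theta_k(\gamma)=\Bigl(\prod_{a\in A}t_{ac}^{\,k(s_a^{-1}\gamma s_{\bar\gamma^{-1}a})}\Bigr)\bar\gamma .$$
It is pseudoperiodic with $\pi_{\theta_k}=\pi'$, and its twist characters are the conjugates of $k$.

*Proof of Theorem 3.* Injectivity follows from Theorem 2. If $\Delta$ has normal crossings in codimension one, all local fundamental groups of its complement are abelian, by the theorem of Lê and Saito [LS]. Corollary 4.1(i) then gives surjectivity.

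Otherwise, some component of $\operatorname{Sing}\Delta$ of codimension two has a general slice $\Gamma$ as in Lemma 7. At a general point $b$ of that component, the pair $(B,\Delta)$ is topologically the product of $(\mathbb C^2,\Gamma)$ with a ball, by Thom's isotopy lemma. Take $k$ from Lemma 7. The representation $\theta_k$ has infinite image and kills the $|A|$th power of each meridian. So it belongs to $\mathcal P_g^-(B,\Delta)_b$, and by Corollary 4.1(ii) it is not a monodromy. ∎

Where $\rho$ is not surjective, Theorem 4 describes the pseudoperiodic part of its local image. We have not described the whole image in those cases. Over the sphere, that problem includes deciding which Lefschetz fibrations are holomorphic.

We close with an example showing that the condition in Theorem 4 cannot be replaced by a topological one. Put $Q=y(x^3-xy^2)$, and let $\Delta_\lambda$ be the union of five distinct lines
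$$Q\cdot(x-\lambda y)=0 .$$
The double cover $z^2=Q$ is the cone over an elliptic curve $E$, polarized by twice its origin $O$. The fifth line lifts to the rulings over two points $\pm e_\lambda\in E$. A function germ with divisor $m$ times the ruling over $e_\lambda$ exists exactly when $me_\lambda$ is linearly equivalent to a multiple of $2O$. This holds for some $m>0$ if and only if $e_\lambda$ is a torsion point.

Choose $\lambda$ with $e_\lambda$ of order three, and let $k$ be the winding character of such a function. By Theorem 4, $\theta_k$ is a monodromy. Now move $\lambda$ slightly so that $e_\lambda$ has infinite order. The topological type of $(\mathbb C^2,\Delta_\lambda)$ is unchanged, but $\theta_k$ is no longer a monodromy.
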